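\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\numberwithin{equation}{section}

\newcommand{\gal}{\operatorname{Gal}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\Ft}{\mathbb{F}_2}

\begin{document}
\title{Nonrigid fields and biquadratic norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gao, Leep, Min\'a\v{c} and Smith proved that a field of characteristic not
$2$ is nonrigid exactly when one of two specific groups, of orders $32$ and
$64$, is a Galois group over it.  We give a short proof of this theorem and
of its refinement for a single nonrigid element.  One nested square root
realizes whichever group is needed, and one computation in the group ring of
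the Klein four-group identifies both groups.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $F$ denotes a field of characteristic different from $2$.  The
main theorem of [GLMS] says that $F$ is nonrigid precisely when it has a
Galois extension with group $G_1$ or $G_2$, where $|G_1|=32$ and $|G_2|=64$
(definitions are recalled below).  Our purpose is to prove this theorem by a
much shorter route.  If $c$ is a nonrigid element and
$b=p^2+cq^2\notin F^2\cup cF^2$, we show that the Galois closure of
\[
F\Bigl(\sqrt{p+q\sqrt{c}+\sqrt{b}}\,\Bigr)
\]
over $F$ always has group $G_1$ or $G_2$.  The reason is that the radicand has
nonsquare norm.  This forces the Galois group to have index at most $2$ in a
wreath product of order $64$.

The proof in [GLMS] treats the two groups separately.  For each of them it
builds an extension of half the required degree from dihedral and cyclic
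pieces, enlarges it by means of a norm lemma from [Wd], and checks the
defining relations on carefully chosen automorphisms.  The case of $G_2$,
which is the unitriangular group $U_4(\Ft)$, has since been revisited.
Hopkins and Wickelgren [HW] related homomorphisms into $U_4(\Ft)$ to
biquadratic norms, using an action by signed permutations.  Min\'a\v{c} and
T\^an solved the norm equation explicitly [MT1] and gave a simple construction
of $U_4(\Ft)$-extensions [MT2].  All such extensions are described by norms
in [AMT].  The constructions in [MT2] and [AMT] require three independent
square classes, so they do not cover $G_1$, and they too identify the group
through chosen automorphisms.

Several of our ingredients come from this earlier work.  The radicand above is
a case of a known device, that of adding two quadratic elements with equal
norms (see [MT1], [MT2] and Lemma \ref{L:sum} below).  Norm maps were used to
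study rigidity by Leep and Smith [LS], and the imbedding into a wreath product
is the classical one of Krasner and Kaloujnine [KK].  The simplification has
two sources.  Lemma \ref{L:large} determines the Galois group whether or not
the square classes are independent, and it replaces all computations of
relations among automorphisms.  Also, the biquadratic field is read off from
the definition of a nonrigid element, so no division into cases is needed.
The proof uses only finite Galois theory, and needs no quaternion algebras,
cohomology, or criteria for imbedding problems.

Section 2 fixes notation and locates $G_1$ and $G_2$ in the wreath product.
Section 3 shows that realizing one of them amounts to finding a nonsquare
biquadratic norm.  In section 4 we deduce Theorems 5.1 and 5.2 of [GLMS].
Section 5, which is not needed for these theorems, recovers the criteria for
each group by itself.

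\section{Notation and group-theoretic preliminaries}

We write $\dot F$ for the multiplicative group of $F$ and $F^2$ for the set of
squares in $F$, including $0$.  An element $c\in\dot F\setminus\pm F^2$ is
{\em nonrigid} if some $p^2+cq^2$ with $p,q\in F$ lies outside
$F^2\cup cF^2$.  The field $F$ is {\em nonrigid} if it has such an element.
A Galois extension is {\em biquadratic} if its group is the Klein four-group.
Our convention for commutators is $[g,h]=g^{-1}h^{-1}gh$.

\begin{Def}[{[GLMS]}]\label{D:groups}
The group $G_1$ has generators $x,y$ and relations
\[
x^4=y^2=[x,y]^2=w^2=1,\qquad w=[\,[x,y],x\,]\ \text{is central}.
\]
The group $G_2$ has generators $x,y,z$ and relations
\begin{gather*}
x^2=y^2=z^2=[x,y]^2=[x,z]^2=[y,z]=w^2=1,\\
w=[\,y,[x,z]\,]=[\,z,[x,y]\,]\ \text{is central}.
\end{gather*}
\end{Def}

\begin{Lem}\label{L:bound}
$|G_1|\le 32$ and $|G_2|\le 64$.
\end{Lem}

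\begin{proof}
If $h^2=[g,h]^2=1$, then $[g,h]=(g^{-1}hg)h$ is inverted by conjugation by
$h$, and hence commutes with $h$.  So $[x,y]$ commutes with $y$ in $G_1$,
while in $G_2$ each of $[x,y]$ and $[x,z]$ commutes with both of its entries.
Modulo $\langle w\rangle$, the commutators of the generators are therefore
central.  They generate a subgroup of order at most $2$ for $G_1$ and at most
$4$ for $G_2$, and the quotient by it is abelian of order at most $8$.
\end{proof}

Let $V$ be the Klein four-group and let $R=\Ft[V]$ be its group ring, with
elements $f=\sum_{v\in V}f_vv$.  Put $\epsilon(f)=\sum_v f_v$.  The ideal
$I=\ker\epsilon$ has order $8$ and is generated by $1+s$ and $1+t$, for any
basis $s,t$ of $V$.  Since $R$ is commutative of characteristic $2$, we have
$f^2=\epsilon(f)$ for all $f\in R$.  Let $W=R\rtimes V$ be the group of order
$64$ with multiplication
\[
(f,u)(g,v)=(f+ug,\,uv).
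\]
This is the wreath product $(\mathbb{Z}/2\mathbb{Z})\wr V$.  We regard $R$ as
the normal subgroup of pairs $(f,1)$.  For $h=(f,u)\in W$ and $r\in R$ one has
\begin{equation}\label{E:rules}
h^2=((1+u)f,\,1),\qquad [\,h,(r,1)\,]=[\,(r,1),h\,]=((1+u)r,\,1).
\end{equation}
In particular $(\nu,1)$ is central of order $2$, where
$\nu=\sum_{v}v=(1+s)(1+t)$.

The formula $\epsilon(f,u)=\epsilon(f)$ defines a homomorphism $W\to\Ft$.  We
call $h$ {\em odd} if $\epsilon(h)=1$.  For a subgroup $H$ of $W$ we put
$H_0=H\cap\ker\epsilon$, and we call $H$ {\em large} if it maps onto $V$ and
contains an odd element.

\begin{Lem}\label{L:large}
A large subgroup $H$ contains $I$.  Thus either $H=W$, or $H\cap R=I$ and
$|H|=32$.
\end{Lem}

\begin{proof}
The subgroup $J=H\cap R$ is normalized by $H$, so it is stable under $V$ and
is an ideal of $R$.  If $(f,u)\in H$ is odd, then its square $(1+u)f$ lies in
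$J$.  Multiplying by $f$ gives $1+u\in J$.  The odd elements of $H$ generate
$H$, so their images $u$ include a basis of $V$.  Hence $I\subseteq J$.
\end{proof}

\begin{Prop}\label{P:groups}
The group $W$ is isomorphic to $G_2$.  It has large proper subgroups, and each
of them is isomorphic to $G_1$.
\end{Prop}

\begin{proof}
The involutions $x=(1,1)$, $y=(0,s)$, $z=(0,t)$ generate $W$, and $y$ commutes
with $z$.  By \eqref{E:rules},
\[
[x,y]=(1+s,1),\quad [x,z]=(1+t,1),\quad [y,[x,z]]=[z,[x,y]]=(\nu,1).
\]
So $G_2$ maps onto $W$, and $G_2\cong W$ by Lemma \ref{L:bound}.

If $H$ is large and proper, then $H/I\cong V$ by Lemma \ref{L:large}, so
$\epsilon|_H$ factors through $V$.  The large proper subgroups are thus
exactly the groups $H=\{(f,u):\epsilon(f)=\chi(u)\}$, where
$\chi\colon V\to\Ft$ is a nonzero homomorphism.  Choose the basis so that
$\chi(s)=1$ and $\chi(t)=0$.  The elements $x=(1,s)$ and $y=(0,t)$ of $H$
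generate a large subgroup, which must be $H$ by Lemma \ref{L:large}.  Here $y$
is an involution and
\[
x^2=(1+s,1),\quad [x,y]=(s+st,1),\quad [[x,y],x]=(\nu,1).
\]
So $G_1$ maps onto $H$, and $G_1\cong H$ by Lemma \ref{L:bound}.
\end{proof}

\section{The groups $G_1$ and $G_2$ as Galois groups}

Both results of this section rest on the action of $W$ by signed permutations,
\begin{equation}\label{E:action}
(f,u)\,\theta_v=(-1)^{f_{uv}}\,\theta_{uv}\qquad(v\in V).
\end{equation}
This is an action because $(f+ug)_{uv}=f_{uv}+g_v$.  Under it, an element $h$
multiplies the product $\pi=\prod_v\theta_v$ by $(-1)^{\epsilon(h)}$.

\begin{Prop}\label{P:construct}
Let $E/F$ be biquadratic and let $\delta\in E$ have norm
$n=N_{E/F}(\delta)\notin F^2$.  Let $L$ be obtained from $E$ by adjoining
square roots of all conjugates of $\delta$.  Then $\gal(L/F)$ can be
identified with a large subgroup $H$ of $W$ so that $H_0$ has fixed field
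$F(\sqrt n)$.  This group is $G_1$ if $n\in E^2$, and is $G_2$ otherwise.
\end{Prop}

\begin{proof}
The extension $L/F$ is normal and separable.  Identify $\gal(E/F)$ with $V$
and choose $\theta_v\in\dot L$ with $\theta_v^2=v(\delta)$.  If
$\sigma\in\gal(L/F)$ restricts to $u\in V$, then
$\sigma(\theta_v)=\pm\theta_{uv}$ for all $v$.  So there is a unique $f\in R$
such that $\sigma$ acts on the $\theta_v$ by \eqref{E:action}.  The map
$\sigma\mapsto(f,u)$ is an injective homomorphism, and its image $H$ maps onto
$V$.  As $\pi^2=n$, we have $\pi\notin F$.  Hence $H$ contains an odd element,
and $H_0$ has fixed field $F(\pi)=F(\sqrt n)$.

The fixed field of $H\cap R$ is $E$.  Therefore $n\in E^2$ exactly when
$H\cap R\subseteq H_0$, that is, when $H\ne W$.  Now apply Proposition
\ref{P:groups}.
\end{proof}

\begin{Prop}\label{P:converse}
Let $L/F$ be Galois, with group identified with a large subgroup $H$ of $W$.
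Let $E$ and $F(\sqrt a)$ be the fixed fields of $H\cap R$ and $H_0$.  Then
$E/F$ is biquadratic, and $N_{E/F}(\delta)\in a\dot F^2$ for some
$\delta\in E$.
\end{Prop}

\begin{proof}
We have $\gal(E/F)=V$.  For $\lambda\in L$ and $v\in V$ form the resolvent
\[
\theta_v=\sum_{g\,:\,(g,v)\in H}(-1)^{g_v}\,(g,v)(\lambda).
\]
Distinct automorphisms are linearly independent, so we may choose $\lambda$
with $\theta_1\ne0$.  Left multiplication by $(f,u)\in H$ carries the elements
of $H$ over $v$ bijectively to those over $uv$.  Since
$(f+ug)_{uv}=f_{uv}+g_v$, it follows that \eqref{E:action} holds for all
$(f,u)\in H$.  Thus every $\theta_v$ is nonzero, $\delta=\theta_1^2$ lies in
$E$, and $v(\delta)=\theta_v^2$.  Moreover $\pi/\sqrt a$ is fixed by $H$.
Hence $N_{E/F}(\delta)=\pi^2\in a\dot F^2$.
\end{proof}

\section{Main Theorems}

The equivalence of (1) and (3) below is Theorem 5.1 of [GLMS].

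\begin{Thm}\label{T:main}
These three conditions on $F$ are equivalent.
\begin{enumerate}
\item $F$ is nonrigid.
\item There are a biquadratic extension $E/F$ and an element $\delta\in E$
with $N_{E/F}(\delta)\notin F^2$.
\item $F$ has a Galois extension with group $G_1$ or $G_2$.
\end{enumerate}
\end{Thm}

\begin{proof}
Propositions \ref{P:groups}, \ref{P:construct} and \ref{P:converse} show that
(2) and (3) are equivalent.

(1) $\Rightarrow$ (2): Let $c\notin\pm F^2$ and
$b=p^2+cq^2\notin F^2\cup cF^2$.  Then $pq\ne0$, and $E=F(\sqrt b,\sqrt c)$ is
biquadratic.  For $\delta=p+q\sqrt c+\sqrt b$ we find
\begin{equation}\label{E:norm}
\begin{split}
N_{E/F(\sqrt c)}(\delta)&=(p+q\sqrt c)^2-b=2pq\sqrt c,\\
N_{E/F}(\delta)&=-4p^2q^2c\notin F^2.
\end{split}
\end{equation}

(2) $\Rightarrow$ (1): Put $n=N_{E/F}(\delta)$.  The quadratic subfields of
$E$ come from three distinct nontrivial square classes, so one of them is
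$F(\sqrt b)$ with $b\notin -F^2\cup -nF^2$.  By transitivity of the norm,
$n=p^2-bq^2$ for some $p,q\in F$.  Since $-b\notin\pm F^2$ and
$n\notin F^2\cup -bF^2$, the element $-b$ is nonrigid.
\end{proof}

\begin{remark}
The element $\delta$ in \eqref{E:norm} has four distinct conjugates, so the
field $L$ of Proposition \ref{P:construct} is the Galois closure of
$F(\sqrt\delta)$.  Its group is $G_1$ if $\sqrt{-1}\in F(\sqrt b,\sqrt c)$ and
is $G_2$ if not.  Over $\mathbb{Q}$, for example,
$\delta=1+\sqrt{-2}+\sqrt{-1}$ gives $G_1$ and $\delta=1+\sqrt2+\sqrt3$ gives
$G_2$.
\end{remark}

To detect a given nonrigid element, we describe $H_0$ without reference to
$\epsilon$.  Let $C$ be cyclic of order $4$ and $D$ dihedral of order $8$.
Let $DD$ be the group of order $32$ obtained from $D\times D$ by identifying
the centers of the factors.

\begin{Lem}\label{L:intrinsic}
\begin{enumerate}
\item A large proper subgroup $H$ maps onto $C$.  For every surjection
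$H\to C$, the kernel of the composite $H\to C\to\Ft$ with the nonzero map is
$H_0$.
\item If $h=(f,u)$ is odd and $u\ne1$, then $h^2$ does not commute with any
$(g,v)$ with $v\notin\{1,u\}$.
\item $W_0\cong DD$, and no other subgroup of $W$ is isomorphic to $DD$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1).  Take the generators $x,y$ of $H$ from Proposition \ref{P:groups}.  The
relations of $G_1$ allow us to send $x$ to a generator of $C$ and $y$ to the
identity.  Any composite as in (1) is nonzero, and it vanishes at $y$ because
$y^2=1$.  So it equals $\epsilon|_H$.

(2).  By \eqref{E:rules} the commutator is $(1+v)(1+u)f=\nu f=\nu\ne0$.

(3).  The group $W_0=I\rtimes V$ has order $32$ and is generated by the
subgroups $\langle(1+t,1),(0,s)\rangle$ and $\langle(1+s,1),(0,t)\rangle$.  By
\eqref{E:rules}, these commute with each other and are dihedral of order $8$
with the same center $\langle(\nu,1)\rangle$.  Hence $W_0\cong DD$.

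Now let $K\subseteq W$ be isomorphic to $DD$.  Then $K$ is normal and has only
one nontrivial square, so the squares of its elements are central in $W$.  If
$K\ne W_0$, then $K$ is generated by its odd elements.  As $K\nsubseteq R$,
one of them is $(f,u)$ with $u\ne1$.  This contradicts (2).
\end{proof}

The next result is Theorem 5.2 of [GLMS].

\begin{Thm}\label{T:element}
For $a\in\dot F\setminus\pm F^2$, the element $-a$ is nonrigid if and only if
$F(\sqrt a)$ lies in a Galois extension $L/F$ of one of these two kinds.
\begin{enumerate}
\item $\gal(L/F)\cong G_1$, and $F(\sqrt a)$ lies in a cyclic quartic
extension of $F$ inside $L$.
\item $\gal(L/F)\cong G_2$ and $\gal(L/F(\sqrt a))\cong DD$.
\end{enumerate}
\end{Thm}

\begin{proof}
By Proposition \ref{P:groups} and Lemma \ref{L:intrinsic}, $L$ is of one of
these kinds exactly when $\gal(L/F)$ can be identified with a large subgroup
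$H$ so that $H_0$ has fixed field $F(\sqrt a)$.  By Propositions
\ref{P:construct} and \ref{P:converse}, such an $L$ exists exactly when
$a\dot F^2$ contains a norm from some biquadratic extension $E$.

If $-a$ is nonrigid, then \eqref{E:norm} with $c=-a$ supplies such a norm.
Conversely, given $E$, choose a quadratic subfield $F(\sqrt b)$ with
$b\notin -aF^2$.  Then $a=p^2-bq^2$ for some $p,q\in F$, and $q\ne0$ because
$a\notin F^2$.  So $b=(p/q)^2-a(1/q)^2$ lies outside $F^2\cup -aF^2$, and $-a$
is nonrigid.
\end{proof}

Let $F^{(2)}$ be the compositum of the quadratic extensions of $F$, and let
$F^{\{3\}}=(F^{(2)})^{(2)}$.  Let $F^{(3)}$ be the compositum of the Galois
extensions $M/F$ containing $F^{(2)}$ with $[M:F^{(2)}]\le2$.  As in [GLMS],
the two groups separate these fields.

\begin{Cor}
If $\gal(L/F)$ is $G_1$ or $G_2$, then $L\subseteq F^{\{3\}}$ and
$L\nsubseteq F^{(3)}$.
\end{Cor}

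\begin{proof}
Identify $\gal(L/F)$ with a large subgroup $H$.  Both $H\cap R$ and $V$ have
exponent $2$, so $L\subseteq F^{\{3\}}$.  For $M$ as above, the squares in
$\gal(M/F)$ lie in the normal subgroup $\gal(M/F^{(2)})$ of order at most $2$.
So they are central, and the same holds in $\gal(F^{(3)}/F)$.  But $H$ has a
noncentral square by Lemma \ref{L:intrinsic}(2).
\end{proof}

\section{The cases of $G_1$ and $G_2$ separately}

We write $(a,b)_F=0$ when $a$ is a norm from $F(\sqrt b)$.  This is the usual
condition for the quaternion algebra $(a,b)_F$ to split.  The following lemma
is known ([Wd], Lemma 2.14; see also [MT1], [MT2]), and we include its proof.

\begin{Lem}\label{L:sum}
Let $E=F(\sqrt b,\sqrt c)$ be biquadratic and let $a\in F\setminus F^2$.  Then
$a\dot F^2$ contains a norm from $E$ if and only if $(a,b)_F=(a,c)_F=0$.
\end{Lem}

\begin{proof}
Necessity follows from transitivity of the norm.  Conversely, let
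$\beta\in F(\sqrt b)$ and $\gamma\in F(\sqrt c)$ each have norm $a$.  Put
$d=\tr(\beta)+\tr(\gamma)\in F$, with traces taken from the quadratic fields.
Then
\[
N_{E/F(\sqrt b)}(\beta+\gamma)=\beta^2+\beta\tr(\gamma)+a=\beta d,
\qquad N_{E/F}(\beta+\gamma)=ad^2.
\]
If $d=0$, then $\beta=-\gamma\in F$ and $a=\beta^2$, which is excluded.
\end{proof}

\begin{Thm}\label{T:separate}
\begin{enumerate}
\item $G_1$ is a Galois group over $F$ if and only if $(a,a)_F=(a,b)_F=0$ for
some $a,b\in\dot F$ that are independent modulo squares.
\item $G_2$ is a Galois group over $F$ if and only if $(a,b)_F=(a,c)_F=0$ for
some $a,b,c\in\dot F$ that are independent modulo squares.
\end{enumerate}
\end{Thm}

\begin{proof}
By Propositions \ref{P:construct} and \ref{P:converse}, one of the groups
occurs exactly when some nontrivial class $a\dot F^2$ contains a norm from a
biquadratic extension $E$.  In both propositions the group is $G_1$ when
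$\sqrt a\in E$ and is $G_2$ otherwise, since $H\ne W$ is equivalent to
$H\cap R\subseteq H_0$.  Apply Lemma \ref{L:sum} with $E=F(\sqrt a,\sqrt b)$
for (1), and with $E=F(\sqrt b,\sqrt c)$ for (2).
\end{proof}

\begin{remark}
By the classical criteria for $C$ and $D$, the conditions in Theorem
\ref{T:separate} are also those for realizing the pullbacks $D\curlywedge C$
and $D\curlywedge D$ ([GLMS], Propositions 3.2 and 4.1).  This gives the
automatic realizability results of [GLMS].  The valuation criterion of
[GLMS], Corollary 5.3, follows from Theorem \ref{T:element} by the argument
given there.
\end{remark}

\begin{thebibliography}{GLMS}

\bibitem[AMT]{AMT} M. Ataei, J. Min\'a\v{c} and N. D. T\^an,
{\em Description of Galois unipotent extensions},
J. Algebra {\bf 471} (2017), 193--219; arXiv:1508.05540.

\bibitem[GLMS]{GLMS} W. Gao, D. B. Leep, J. Min\'a\v{c} and T. L. Smith,
{\em Galois groups over nonrigid fields}, arXiv:math/0010201 (2000).
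Theorem numbers refer to this version.

\bibitem[HW]{HW} M. J. Hopkins and K. G. Wickelgren,
{\em Splitting varieties for triple Massey products},
J. Pure Appl. Algebra {\bf 219} (2015), 1304--1319; arXiv:1210.4964.

\bibitem[KK]{KK} M. Krasner and L. Kaloujnine,
{\em Produit complet des groupes de permutations et probl\`eme d'extension de
groupes III}, Acta Sci. Math. (Szeged) {\bf 14} (1951), 69--82.

\bibitem[LS]{LS} D. B. Leep and T. L. Smith,
{\em Multiquadratic extensions, rigid fields and Pythagorean fields},
Bull. London Math. Soc. {\bf 34} (2002), 140--148.

\bibitem[MT1]{MT1} J. Min\'a\v{c} and N. D. T\^an,
{\em Triple Massey products and Galois theory},
J. Eur. Math. Soc. {\bf 19} (2017), 255--284; arXiv:1307.6624.

\bibitem[MT2]{MT2} J. Min\'a\v{c} and N. D. T\^an,
{\em Construction of unipotent Galois extensions and Massey products},
Adv. Math. {\bf 304} (2017), 1021--1054; arXiv:1501.01346.

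\bibitem[Wd]{Wd} A. R. Wadsworth,
{\em Merkurjev's elementary proof of Merkurjev's theorem},
Contemp. Math. {\bf 55}, Part II (1986), 741--776.

\end{thebibliography}

\end{document}
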